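\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Fact}[Lemma]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Strong MOMO, ergodic components, and orthogonality:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aaronson, Danilenko, Ku\l aga-Przymus and Lema\'nczyk showed that if a topological system $(X,T)$ has the strong MOMO property with respect to a bounded sequence, then this sequence is orthogonal to every system whose ergodic measures all have isomorphic copies in $(X,T)$. We give a short proof of their theorem, for Ces\`aro and logarithmic averages at once. It uses the pigeonhole principle, the ergodic decomposition and the separability of $C(X)$. It needs neither measurable selection nor the lifting of quasi-generic points to joinings. The same argument allows factors in place of isomorphic copies, and yields the strong MOMO property in the conclusion.
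\end{abstract}

\tableofcontents

\section{Introduction}

Sarnak's conjecture \cite{Sa} predicts that the M\"obius function does not correlate with any topological system\footnote{By a topological system we mean a compact metric space with a homeomorphism. We write $M(X,T)$ for the set of invariant Borel probability measures of $(X,T)$, and $M^e(X,T)$ for the ergodic ones.} of zero entropy. This leads one to ask, for an arbitrary sequence $\bfu\colon\N\to\D:=\{z\in\mathbb C\colon |z|\le1\}$, how far the absence of correlation is decided by the ergodic measures of a system.

To handle both customary ways of averaging together, we put $w_n:=1$ in the \emph{Ces\`aro case} and $w_n:=1/n$ in the \emph{logarithmic case}. We let $W_N:=\sum_{1\le n<N}w_n$, so that $W_N\sim N$ and $W_N\sim\log N$, respectively. A system $(X,T)$ is \emph{orthogonal} to $\bfu$, written $(X,T)\perp\bfu$, if
\begin{equation}\label{e:orth}
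\lim_{N\to\infty}\frac1{W_N}\sum_{1\le n<N}w_n\bfu(n)f(T^nx)=0
\quad\text{for all }f\in C(X),\ x\in X.
\end{equation}
For $f\in C(X)$ and natural numbers $a<b$, set
$$
s_f(a,b):=\sup_{x\in X}\Big|\sum_{a\le n<b}w_n\bfu(n)f(T^nx)\Big|.
$$
Following \cite{AKLR} (see \cite{GLR} for this form of the definition), we say that $(X,T)$ has the \emph{strong $\bfu$-MOMO property} if
\begin{equation}\label{e:momo}
\lim_{K\to\infty}\frac1{W_{b_K}}\sum_{k<K}s_f(b_k,b_{k+1})=0
\end{equation}
whenever $f\in C(X)$ and $b_1<b_2<\cdots$ are natural numbers with $b_{k+1}-b_k\to\infty$.

Our aim is a simple proof of the main result of \cite{ADKL}.

\begin{Thx}[{\cite[Theorem A]{ADKL}}]\label{t:A}
Let $(X,T)$ and $(Z,R)$ be topological systems, the first of which has the strong $\bfu$-MOMO property. Suppose that every automorphism $(Z,\nu,R)$ with $\nu\in M^e(Z,R)$ is isomorphic to $(X,\nu',T)$ for some $\nu'\in M^e(X,T)$. Then $(Z,R)\perp\bfu$. This holds in both the Ces\`aro and the logarithmic case.
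\end{Thx}

The case of finitely many ergodic measures, all giving the same automorphism, goes back to \cite{AKLR}. There, following \cite{HWZ}, pieces of orbits are copied from $Z$ to $X$ by means of Lusin's theorem. Countably many measures are treated in \cite[Theorem 4.1]{KLR}.

In general, an orbit in $Z$ can be quasi-generic for a measure with uncountably many ergodic components, each with its own isomorphism into $X$. The proof in \cite[Sections 2.2 and 4]{ADKL} transports this whole measure, and has the following ingredients.
\begin{enumerate}
\item[(a)] The graph joinings are shown to form a Borel set.
\item[(b)] The space $X$ is enlarged to $M(Z,R)\times X$, and the Jankov--von Neumann theorem gives a measurable and injective choice of $\nu\mapsto\nu'$.
\item[(c)] A second use of that theorem assembles the isomorphisms between components into an isomorphism of non-ergodic systems.
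\item[(d)] The Lifting Lemma of \cite{KKLR} realizes the transported joining by pieces of orbits, to which \eqref{e:momo} applies.\footnote{The joining criterion obtained in step (d) appears again in the later text \cite[Proposition 10.7]{UM}. We have seen only excerpts of \cite{UM}, so the comparison made here refers to the April 2026 version of \cite{ADKL}.}
\end{enumerate}

None of these steps is needed below. We express the strong $\bfu$-MOMO property through countably many \emph{non-negative} continuous functions on $\D^\Z$, in which the point of $X$ has been removed by taking a supremum. In this form the property passes from a Furstenberg system of $\bfu$ to almost all of its components, and the exceptional set does not depend on any measure on $X$ (Proposition~\ref{p:key}). We can therefore work with one ergodic component and one isomorphism at a time. How the isomorphism depends on the component plays no role.

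Some of what we use is known. Reducing \eqref{e:orth} to joinings is standard. Lemma~\ref{l:short} is a weak form of one implication in \cite[Lemma 1.8]{KLRT}, whose argument goes back to \cite{ALR}; we prove it in full. Taking a supremum so that one null set serves uncountably many systems is familiar from Bourgain's uniform Wiener--Wintner theorem \cite{Bo}. Our contribution is Proposition~\ref{p:key} and its use in place of (a)--(d).

A few more lines give the following stronger statement.

\begin{Thx}\label{t:B}
Let $(X_i,T_i)$, $i\ge1$, have the strong $\bfu$-MOMO property, and let $(Z,R)$ be a topological system. Suppose that every automorphism $(Z,\nu,R)$ with $\nu\in M^e(Z,R)$ is a factor of $(X_i,\mu,T_i)$ for some $i$ and some $\mu\in M(X_i,T_i)$. Then $(Z,R)$ has the strong $\bfu$-MOMO property. This holds in both the Ces\`aro and the logarithmic case.
\end{Thx}

Theorem~\ref{t:A} is proved in Section~\ref{s:A}, and Theorem~\ref{t:B} in Section~\ref{s:B}.

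\section{Preliminaries}

\subsection{Empirical measures and Furstenberg systems}

About the weights we use only that $1\ge w_1\ge w_2\ge\cdots>0$ and $W_N\to\infty$. Let $(\Omega,Q)$ be a topological system. For $F\in C(\Omega)$ and any sequence $(\omega_n)$ in $\Omega$, summation by parts gives
\begin{equation}\label{e:abel}
\Big|\sum_{1\le n<N}w_n\big(F(\omega_{n+1})-F(\omega_n)\big)\Big|\le2\|F\|_\infty .
\end{equation}
In particular, for each $\omega\in\Omega$, all weak$^*$ limit points of the probability measures $\frac1{W_N}\sum_{1\le n<N}w_n\delta_{Q^n\omega}$ are $Q$-invariant.

Let $Y:=\D^\Z$, with the shift $(Sy)_n=y_{n+1}$. We regard $\bfu$ as a point of $Y$ by setting $\bfu(n)=0$ for $n\le0$. The limit points of $\frac1{W_N}\sum_{1\le n<N}w_n\delta_{S^n\bfu}$ are the \emph{Furstenberg systems} of $\bfu$. They form a set $V(\bfu)\subset M(Y,S)$.

\subsection{Ergodic decomposition}

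Beyond basic measure theory, we quote only the following textbook result.

\begin{Fact}[{\cite[Theorem 4.8]{EW}}]\label{f:ed}
Let $(\Omega,Q)$ be a topological system and let $\rho\in M(\Omega,Q)$. There are a probability space $(\Gamma,\PP)$ and a measurable map $\Gamma\ni\gamma\mapsto\rho_\gamma\in M^e(\Omega,Q)$ such that $\rho=\int\rho_\gamma\,d\PP(\gamma)$, that is,
$$
\int F\,d\rho=\int_\Gamma\Big(\int F\,d\rho_\gamma\Big)\,d\PP(\gamma)\quad\text{for all }F\in C(\Omega).
$$
The distribution of $\rho_\gamma$ is determined by $\rho$.
\end{Fact}

\section{Strong $\bfu$-MOMO and ergodic components}\label{s:A}

Given a topological system $(X,T)$, $f\in C(X)$ and $H\ge1$, define
$$
\Phi_{f,H}(y):=\sup_{x\in X}\Big|\frac1H\sum_{0\le h<H}f(T^hx)\,y_h\Big|,\qquad y\in Y.
$$
This is a non-negative Lipschitz function of $y_0,\dots,y_{H-1}$, so it is continuous on $Y$.

\subsection{A lemma on short intervals}

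\begin{Lemma}\label{l:short}
If $(X,T)$ has the strong $\bfu$-MOMO property, then
$$
\inf_{H\ge1}\int\Phi_{f,H}\,d\kappa=0\quad\text{for all }f\in C(X)\text{ and }\kappa\in V(\bfu).
$$
\end{Lemma}

\begin{proof}
Suppose that $\int\Phi_{f,H}\,d\kappa>\vep>0$ for all $H$. Fix $H$. Since $T^m$ is onto and the weights are monotone,
$$
s_f(m,m+H)\ge Hw_m\Phi_{f,H}(S^m\bfu)-H\|f\|_\infty(w_m-w_{m+H}).
$$
As $\sum_{m\ge1}(w_m-w_{m+H})\le H$ and $\kappa\in V(\bfu)$, it follows that
$$
\limsup_{N\to\infty}\frac1{W_N}\sum_{1\le m<N}s_f(m,m+H)\ge H\int\Phi_{f,H}\,d\kappa>H\vep .
$$
Hence there is a residue class mod $H$ such that this upper limit, with $m$ restricted to the class, exceeds $\vep$. The restricted upper limit is unchanged if we discard finitely many terms. It is also unchanged if we round $N$ up to a member of the class, since this keeps the sum and alters $W_N$ by less than $H$. So there is a finite progression $P_H=\{a,a+H,\dots,c\}$, with $a$ as large as we wish, such that
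\begin{equation}\label{e:prog}
\sum_{m\in P_H,\ m<c}s_f(m,m+H)>\vep W_c .
\end{equation}

Choose $P_1,P_2,\dots$ in turn so that $\min P_H\ge\max P_{H-1}+H$, and list their union as $b_1<b_2<\cdots$. Then $b_{k+1}-b_k\to\infty$. By \eqref{e:prog}, the average in \eqref{e:momo} exceeds $\vep$ whenever $b_K=\max P_H$ for some $H$. This is a contradiction.
\end{proof}

\subsection{Components of Furstenberg systems}

\begin{Def}
A measure $\theta\in M(Y,S)$ is \emph{uncorrelated with} $(X,T)$ if
$$
\int f(x)\,y_0\,d\lambda(x,y)=0
$$
for every bounded Borel function $f$ on $X$ and every $\lambda\in M(X\times Y,T\times S)$ whose $Y$-marginal is $\theta$.
\end{Def}

Note that the $X$-marginal of $\lambda$ is arbitrary here.

\begin{Prop}\label{p:key}
Let $(X,T)$ have the strong $\bfu$-MOMO property and let $\kappa\in V(\bfu)$. Suppose that $\kappa=\int\kappa_\gamma\,d\PP(\gamma)$ for a measurable family of measures $\kappa_\gamma\in M(Y,S)$. Then $\kappa_\gamma$ is uncorrelated with $(X,T)$ for $\PP$-a.e.\ $\gamma$.
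\end{Prop}

\begin{proof}
Fix a countable dense set $\mathcal D\subset C(X)$. For each $f\in\mathcal D$, Lemma~\ref{l:short} gives
$$
\int_\Gamma\Big(\inf_H\int\Phi_{f,H}\,d\kappa_\gamma\Big)\,d\PP(\gamma)\le\inf_H\int\Phi_{f,H}\,d\kappa=0 .
$$
The integrand is non-negative and $\mathcal D$ is countable. So almost every $\gamma$ satisfies
\begin{equation}\label{e:good}
\inf_H\int\Phi_{f,H}\,d\kappa_\gamma=0\quad\text{for all }f\in\mathcal D .
\end{equation}
Take such a $\gamma$, and any $\lambda\in M(X\times Y,T\times S)$ with $Y$-marginal $\kappa_\gamma$. By the invariance of $\lambda$, for all $f\in\mathcal D$ and $H\ge1$,
$$
\Big|\int f(x)\,y_0\,d\lambda\Big|
=\Big|\int\frac1H\sum_{0\le h<H}f(T^hx)\,y_h\,d\lambda\Big|
\le\int\Phi_{f,H}\,d\kappa_\gamma .
$$
By \eqref{e:good}, the left-hand side is zero. This extends to all bounded Borel $f$, because $|y_0|\le1$ and $\mathcal D$ is dense in $L^1$ of the $X$-marginal of $\lambda$.
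\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}

\begin{proof}
Fix $g\in C(Z)$ and $z_0\in Z$. By weak$^*$ compactness, it is enough to show that $\int g(z)\,y_0\,d\rho=0$ for each limit point $\rho$ of the measures
$$
\frac1{W_N}\sum_{1\le n<N}w_n\delta_{(R^nz_0,S^n\bfu)} .
$$
Such a $\rho$ is $R\times S$-invariant, and its $Y$-marginal $\kappa$ lies in $V(\bfu)$. Let $\rho=\int\rho_\gamma\,d\PP(\gamma)$ be the ergodic decomposition, and let $\nu_\gamma$ and $\kappa_\gamma$ be the marginals of $\rho_\gamma$ on $Z$ and $Y$. Then $\nu_\gamma\in M^e(Z,R)$ and $\kappa=\int\kappa_\gamma\,d\PP(\gamma)$. By Proposition~\ref{p:key}, $\kappa_\gamma$ is uncorrelated with $(X,T)$ for a.e.\ $\gamma$.

Fix one such $\gamma$, and take an isomorphism $\phi\colon(Z,\nu_\gamma,R)\to(X,\nu',T)$. The measure $\lambda:=(\phi\times\Id)_*\rho_\gamma$ is $T\times S$-invariant and has $Y$-marginal $\kappa_\gamma$. Therefore
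$$
\int g(z)\,y_0\,d\rho_\gamma=\int g(\phi^{-1}x)\,y_0\,d\lambda=0 .
$$
The left-hand side does not involve $\phi$ and is measurable in $\gamma$. Integrating it against $\PP$ gives $\int g(z)\,y_0\,d\rho=0$.
\end{proof}

\section{Factors and moving orbits. Proof of Theorem~\ref{t:B}}\label{s:B}

We add two standard devices to the argument above. As in \cite{AKLR}, an extra coordinate absorbs the absolute values in \eqref{e:momo}. A relatively independent extension then takes the place of the isomorphism.

\begin{proof}[Proof of Theorem~\ref{t:B}]
Fix $g\in C(Z)$ and a sequence $(b_k)$ as in \eqref{e:momo}. Adding a first block if necessary, we may assume that $b_1=1$. Choose $z_k\in Z$ and $t_k$ in the unit circle $\mathbb S^1$ such that
$$
s_g(b_k,b_{k+1})=t_k\sum_{b_k\le n<b_{k+1}}w_n\bfu(n)g(R^nz_k).
$$
Put $\omega_n:=(t_k,R^nz_k,S^n\bfu)\in\mathbb S^1\times Z\times Y$ for $b_k\le n<b_{k+1}$. The average in \eqref{e:momo}, for $g$, is the integral of $G(t,z,y):=t\,g(z)\,y_0$ against
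$$
\frac1{W_{b_K}}\sum_{1\le n<b_K}w_n\delta_{\omega_n}.
$$
So we must show that $\int G\,d\eta=0$ for each limit point $\eta$ of these measures.

Let $Q:=\Id\times R\times S$. We have $\omega_{n+1}=Q\omega_n$ unless $n=b_{k+1}-1$ for some $k$. By monotonicity, these exceptions have total weight
$$
\sum_{k<K}w_{b_{k+1}-1}\le\sum_{k<K}\frac{W_{b_{k+1}}-W_{b_k}}{b_{k+1}-b_k}=o(W_{b_K}).
$$
Together with \eqref{e:abel}, this shows that $\eta$ is $Q$-invariant. Its $Y$-marginal lies in $V(\bfu)$. The coordinate $t$ is $Q$-invariant, so the ergodic components of $\eta$ have the form $\delta_{t(\gamma)}\otimes\rho_\gamma$ with $\rho_\gamma\in M^e(Z\times Y,R\times S)$. Let $\nu_\gamma$ and $\kappa_\gamma$ be the marginals of $\rho_\gamma$. Applying Proposition~\ref{p:key} for each $i$, we see that almost every $\kappa_\gamma$ is uncorrelated with all the systems $(X_i,T_i)$.

Fix one such $\gamma$, and take a factor map $\pi\colon(X_i,\mu,T_i)\to(Z,\nu_\gamma,R)$. Disintegrate $\rho_\gamma=\int\delta_z\otimes\theta_z\,d\nu_\gamma(z)$. By the invariance of $\rho_\gamma$ and the uniqueness of disintegration, $\theta_{Rz}=S_*\theta_z$ for $\nu_\gamma$-a.e.\ $z$. Hence
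$$
\lambda:=\int\delta_x\otimes\theta_{\pi(x)}\,d\mu(x)
$$
is $T_i\times S$-invariant. Moreover, $(\pi\times\Id)_*\lambda=\rho_\gamma$, so the $Y$-marginal of $\lambda$ is $\kappa_\gamma$ and
$$
\int g(z)\,y_0\,d\rho_\gamma=\int g(\pi x)\,y_0\,d\lambda=0 .
$$
Multiplying by $t(\gamma)$ and integrating over $\gamma$ gives $\int G\,d\eta=0$.
\end{proof}

\section{Concluding remarks}

\begin{Remark}
Proposition~\ref{p:key} has a converse, which gives a criterion: \emph{$(X,T)$ has the strong $\bfu$-MOMO property if and only if, for each $\kappa\in V(\bfu)$, almost every ergodic component of $\kappa$ is uncorrelated with $(X,T)$.} To see the sufficiency, follow the proof of Theorem~\ref{t:B} with $(Z,R)=(X,T)$. The measures $\kappa_\gamma$ there are ergodic, so by Fact~\ref{f:ed} they form the ergodic decomposition of a Furstenberg system. The assumption then gives $\int g(z)\,y_0\,d\rho_\gamma=0$ for a.e.\ $\gamma$, as required.
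\end{Remark}

The countability used to obtain \eqref{e:good} is essential: Theorem~\ref{t:B} is false for uncountable families of systems $(X_i,T_i)$. A sequence of a well-known type shows this.

\begin{Example}
We work in the Ces\`aro case and write $\T=\mathbb R/\Z$. Let $\alpha_k:=k\sqrt2$, and put $\bfu(n):=e^{2\pi in\alpha_k}$ for $k^2\le n<(k+1)^2$.

Every rotation of $\T$ has the strong $\bfu$-MOMO property. Indeed, it suffices to check \eqref{e:momo} for characters, that is, for block sums of $\bfu(n)e^{2\pi in\beta}$ with $\beta$ fixed. Cutting the blocks at the squares leaves $o(b_K)$ pieces below $b_K$. Let $0<\delta<1/2$. A piece on which $\alpha_k+\beta$ is at distance at least $\delta$ from $\Z$ contributes a geometric sum of modulus at most $1/(2\delta)$. By the equidistribution of $(\alpha_k)$ mod $1$, the other pieces cover a set of density $2\delta$. Letting $\delta\to0$ gives \eqref{e:momo}.

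Each ergodic measure of $(x,y)\mapsto(x,x+y)$ on $\T^2$ is carried by a single circle, on which this map is a rotation. Yet \eqref{e:momo} fails for this map: take $b_k=k^2$, $f(x,y)=e^{2\pi iy}$ and the points $(-\alpha_k,0)$.
\end{Example}

\end{document}
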